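\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{oss}[Th]{Remark}

\begin{document}

\title[A short proof for degenerate discounted equations]{A short proof of convergence for degenerate discounted Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing discount, viscosity solutions, comparison principle, convexity}

\begin{abstract}
Let $H$ be a continuous, convex and coercive Hamiltonian on a closed manifold, with critical value $c_H$, and let $\alpha\ge 0$ be a continuous function that is positive on the projected Aubry set. Zavidovique showed that the solutions of
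$$\lambda\alpha(x)u_\lambda(x)+H(x,D_xu_\lambda)=c_H$$
converge uniformly as $\lambda\to0$. We deduce this theorem from the comparison principle and one convexity inequality. The argument uses no Lagrangian, no minimizing curves and no Mather measures.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Lions, Papanicolaou and Varadhan \cite{LPV}, the usual way to solve the critical equation $H(x,D_xu)=c_H$ on a compact manifold has been to add a discount term $\lambda u$ and let $\lambda$ tend to $0$. The discounted solutions $u_\lambda$ form a relatively compact family whose accumulation points solve the critical equation. That equation has many solutions, so compactness does not tell whether the whole family converges.

After a partial result in \cite{IS}, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that it does when $H$ is convex in the momentum. Ziliotto \cite{Zi} showed that convexity cannot be dropped. In \cite{Zav}, Zavidovique extended the convergence theorem to the equations
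$$\lambda\alpha(x)u(x)+H(x,D_xu)=c_H,$$
where $\alpha\ge0$ may vanish away from the Aubry set. Weaker conditions on the discount, and nonlinear discounts, were then treated in \cite{CFZZ,DNYZ}.

These convergence proofs share a plan. A candidate limit is defined by means of Mather measures, and further Mather measures are built from the $u_\lambda$ to show that each accumulation point equals the candidate. In \cite{Zav}, this takes a representation formula for $u_\lambda$, a uniform bound on the time its minimizing curves can stay where $\alpha$ is small, and a study of exponentially weighted measures along those curves. The PDE methods of \cite{MT,IMT} also go through measures, obtained from an adjoint equation or by duality. The shortest argument we know of is the recent one of Ni and Zavidovique \cite{NZ}. It is written for strictly increasing discounts, but it adapts to the equations above once comparison is known. It stops calibrated curves at suitable times and shows that their time averages accumulate on Mather measures.

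The aim of this note is to prove the theorem of \cite{Zav}, under the same hypotheses, without identifying the limit first. Everything rests on the following fact (Proposition \ref{key}):
\begin{center}
\emph{a critical subsolution $w$ that lies below $u_\lambda$ lies below $u_{t\lambda}$ for all $t\in(0,1)$.}
\end{center}
The reason is that $(1-t)w+tu_\lambda$ is a subsolution for the discount $t\lambda$. It follows at once that any accumulation point lies below any other, hence there is only one.

We have not seen this fact in the literature. Its closest relative is the observation that $u_\lambda$ is monotone in $\lambda$ when constants are critical subsolutions (\cite{DFIZ} and \cite[Proposition 5.1]{Zav}). Using the ratio of two discounts as a weight is familiar from the resolvent identity and the ergodic theorems based on it \cite[Section VIII.4]{Yo}. Comparing two accumulation points directly is a strategy used for repeated games by Sorin and Vigeral \cite{SV}. Existence, comparison and compactness are obtained here by the classical method that \cite{Zav} also follows, and we prove them so that no result of that paper is assumed. We do not recover the nonlinear theorems of \cite{CFZZ,DNYZ,NZ}.

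\subsection*{Organization of the paper}
Section \ref{setting} contains the hypotheses and the statement. Section \ref{background} lists the textbook facts on viscosity solutions that we use. Section \ref{discounted} deals with comparison, existence and compactness. Section \ref{convergence} contains the new argument and completes the proof.

Section \ref{formulas} is a complement that the proof does not need. It gives a formula for the limit that involves no measures, and recovers the known description by Mather measures.

\section{Setting and main result}\label{setting}

Throughout, $M$ is a compact connected smooth manifold without boundary, equipped with a Riemannian metric. We write $\|\cdot\|_x$ for the norms on $T_xM$ and $T_x^*M$, and $\|\cdot\|_\infty$ for the uniform norm. The Hamiltonian $H:T^*M\to\R$ is continuous and satisfies:
\begin{itemize}
\item[(H1)] (Convexity) $p\mapsto H(x,p)$ is convex for each $x\in M$.
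\item[(H2)] (Coercivity) $H(x,p)\to+\infty$ when $\|p\|_x\to+\infty$.
\end{itemize}
By (H1) and compactness, the limit in (H2) is uniform in $x$.

The \emph{critical value} $c_H$ is the least $c\in\R$ for which $H(x,D_xu)=c$ has a viscosity subsolution. The \emph{critical equation}
\begin{equation}\label{HJ0}
H(x,D_xu)=c_H,\qquad x\in M,\tag{HJ$_0$}
\end{equation}
has viscosity solutions \cite{LPV,Fa12}. Its solutions and subsolutions are called \emph{critical}. They remain so when a constant is added.

We denote by $\A\subset M$ the projected Aubry set of $H$, which is compact and nonempty. We only need the following classical property of it, due to Fathi and Siconolfi (\cite[Theorem 6.2]{FS05}; see also \cite{Fa12}).

\begin{Th}\label{FS}
There is a critical subsolution $\psi$ that is $C^1$ on $M\setminus\A$ and satisfies $H(x,D_x\psi)<c_H$ at every $x\in M\setminus\A$.
\end{Th}

This result involves no discount. It enters only in the comparison principle for fixed $\lambda$, as it does in \cite{Zav}.

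The discount coefficient is a continuous function $\alpha:M\to\R$ such that:
\begin{itemize}
\item[($\alpha$1)] $\alpha\ge0$ on $M$.
\item[($\alpha$2)] $\alpha>0$ on $\A$.
\end{itemize}
For $\lambda>0$, the discounted equation is
\begin{equation}\label{HJl}
\lambda\alpha(x)u(x)+H(x,D_xu)=c_H,\qquad x\in M.\tag{HJ$_\lambda$}
\end{equation}

\begin{Th}[{\cite[Theorem 1.2]{Zav}}]\label{main}
For each $\lambda>0$, equation \eqref{HJl} has exactly one viscosity solution $u_\lambda$. As $\lambda\to0$, the functions $u_\lambda$ converge uniformly on $M$ to a viscosity solution $u_0$ of \eqref{HJ0}.
\end{Th}

Replacing $H$ by $H-c_H$ changes neither the equations nor $\A$. \emph{From now on we assume that $c_H=0$.}

\section{Generalities on viscosity solutions}\label{background}

Let $f:M\to\R$ be continuous and consider the equation
\begin{equation}\label{HJf}
H(x,D_xu)=f(x),\qquad x\in M.
\end{equation}

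\begin{df}
A continuous function $u$ is a viscosity \emph{subsolution} of \eqref{HJf} if $H(x,D_x\varphi)\le f(x)$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local maximum at $x$. It is a \emph{supersolution} if $H(x,D_x\varphi)\ge f(x)$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local minimum at $x$. It is a \emph{solution} if it is both. The corresponding notions for \eqref{HJl} are obtained by taking $f=-\lambda\alpha u$.
\end{df}

The next four facts are standard. For the first two, see \cite{bardi,barles,Fa12}. The third is proved by mollification, see \cite{FM} or \cite[Lemma 2.2]{DFIZ}. For the fourth, see \cite{Is87,barles}; the solution is continuous because, by coercivity, uniformly bounded subsolutions are equi-Lipschitz.

\begin{prop}\label{tools}
Under {\rm(H1)} and {\rm(H2)}, the following hold.
\begin{itemize}
\item[(a)] A continuous function $u$ is a subsolution of \eqref{HJf} if and only if it is Lipschitz and $H(x,D_xu)\le f(x)$ almost everywhere.
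\item[(b)] {\rm(Stability)} If $u_n$ solves $H(x,D_xu_n)=f_n(x)$, and if $u_n\to u$ and $f_n\to f$ uniformly, then $u$ solves \eqref{HJf}.
\item[(c)] {\rm(Smoothing)} If $u$ is a subsolution of \eqref{HJf} and $\varepsilon>0$, there is $\varphi\in C^1(M)$ with $\|\varphi-u\|_\infty\le\varepsilon$ and $H(x,D_x\varphi)\le f(x)+\varepsilon$ for all $x\in M$.
\item[(d)] {\rm(Perron's method)} If $\underline u$ is a subsolution and $\overline u$ a supersolution of \eqref{HJl}, with $\underline u\le\overline u$, then \eqref{HJl} has a solution $u$ such that $\underline u\le u\le\overline u$.
\end{itemize}
\end{prop}

We use (a) freely in what follows.

\section{The degenerate discounted equation}\label{discounted}

Hypothesis ($\alpha$2) is used only in the next lemma.

\begin{lemma}\label{strict}
For each $\lambda>0$, there are a Lipschitz function $\psi$ and a constant $\delta>0$ such that $H(x,D_x\psi)\le\lambda\alpha(x)-\delta$ almost everywhere.
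\end{lemma}

\begin{proof}
Take $\psi$ from Theorem \ref{FS} and fix $0<a<\min_\A\alpha$. The compact set $K=\{\alpha\le a\}$ does not meet $\A$, so there is $b>0$ with $H(x,D_x\psi)\le-b\le\lambda\alpha(x)-b$ on $K$. Almost everywhere outside $K$, we have $H(x,D_x\psi)\le0\le\lambda\alpha(x)-\lambda a$. Take $\delta=\min(b,\lambda a)$.
\end{proof}

\begin{prop}[Comparison]\label{comparison}
Let $\lambda>0$. If $u$ is a subsolution and $v$ a supersolution of \eqref{HJl}, then $u\le v$.
\end{prop}

\begin{proof}
Take $\psi$ and $\delta$ from Lemma \ref{strict}, and subtract a constant from $\psi$ so that $\psi\le-1$. Then $\lambda\alpha\psi+H(x,D_x\psi)\le-\delta$ almost everywhere. For $s\in(0,1)$, convexity shows that $z=(1-s)u+s\psi$ satisfies
$$\lambda\alpha(x)z(x)+H(x,D_xz)\le-s\delta\qquad\text{almost everywhere.}$$
Let $0<\varepsilon<s\delta/(1+\lambda\|\alpha\|_\infty)$. Proposition \ref{tools}(c), with $f=-\lambda\alpha z-s\delta$, provides $\varphi\in C^1(M)$ such that $\|\varphi-z\|_\infty\le\varepsilon$ and
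$$\forall x\in M,\qquad\lambda\alpha(x)\varphi(x)+H(x,D_x\varphi)\le-s\delta+(1+\lambda\|\alpha\|_\infty)\varepsilon<0.$$
Let $x_0$ be a minimum point of $v-\varphi$. As $v$ is a supersolution,
$$\lambda\alpha(x_0)v(x_0)+H(x_0,D_{x_0}\varphi)\ge0.$$
Subtracting gives $\lambda\alpha(x_0)\big(v(x_0)-\varphi(x_0)\big)>0$. Since $\alpha\ge0$, the minimum of $v-\varphi$ is positive, and so $z-\varepsilon\le v$ on $M$. Let $\varepsilon\to0$, then $s\to0$.
\end{proof}

\begin{prop}\label{compact}
For each $\lambda>0$, equation \eqref{HJl} has a unique solution $u_\lambda$. The family $(u_\lambda)_{\lambda\in(0,1]}$ is relatively compact in $C^0(M)$, and its accumulation points as $\lambda\to0$ are critical solutions.
\end{prop}

\begin{proof}
Let $U$ be a critical solution. Because $\alpha\ge0$, the nonpositive function $U-\max U$ is a subsolution of \eqref{HJl} and the nonnegative function $U-\min U$ is a supersolution. Perron's method gives a solution $u_\lambda$ between them, and Proposition \ref{comparison} gives uniqueness. In particular, $\|u_\lambda\|_\infty\le C$, where $C=\max U-\min U$.

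For $\lambda\le1$, it follows that $H(x,D_xu_\lambda)\le C\|\alpha\|_\infty$ almost everywhere. By (H2) these functions are equi-Lipschitz, and the Arzel\`a--Ascoli theorem applies. Finally $\lambda\alpha u_\lambda\to0$ uniformly, so the last claim follows from stability.
\end{proof}

\section{The convergence result}\label{convergence}

\begin{prop}\label{key}
Let $w$ be a critical subsolution and $\lambda>0$. If $w\le u_\lambda$, then $w\le u_{t\lambda}$ for every $t\in(0,1)$.
\end{prop}

\begin{proof}
Set $z=(1-t)w+tu_\lambda$, so that $w\le z\le u_\lambda$. Since $\alpha\ge0$ and $H$ is convex, we have almost everywhere
$$t\lambda\alpha(x)z(x)+H(x,D_xz)\le t\big[\lambda\alpha(x)u_\lambda(x)+H(x,D_xu_\lambda)\big]+(1-t)H(x,D_xw)\le0.$$
Thus $z$ is a subsolution of (HJ$_{t\lambda}$). Proposition \ref{comparison} yields $z\le u_{t\lambda}$, hence $w\le u_{t\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
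By Proposition \ref{compact}, it is enough to show that any two accumulation points $u$ and $v$ of $(u_\lambda)$, as $\lambda\to0$, are equal.

Let $\varepsilon>0$ and choose $\lambda>0$ such that $u-\varepsilon\le u_\lambda$. The function $u-\varepsilon$ is a critical subsolution, so Proposition \ref{key} gives $u-\varepsilon\le u_{\lambda'}$ for all $\lambda'\in(0,\lambda)$. Therefore $u-\varepsilon\le v$. As $\varepsilon$ is arbitrary, $u\le v$. Exchanging $u$ and $v$, we get $u=v$.
\end{proof}

\section{Two formulas for \texorpdfstring{$u_0$}{u0}}\label{formulas}

The theorem is now proved. A first description of the limit can be read off from the argument.

\begin{prop}
The function $u_0$ is the supremum of the critical subsolutions that lie below $u_\lambda$ for at least one $\lambda>0$.
\end{prop}

\begin{proof}
Such a subsolution lies below $u_0$, by Proposition \ref{key} with $t\to0$. Conversely, $u_0-\varepsilon$ is such a subsolution for each $\varepsilon>0$.
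\end{proof}

We next recover the description of $u_0$ given in \cite{Zav}. Its statement involves Mather measures, so we adopt the usual convention that $H$ is superlinear. To achieve this, one may replace $H$ by $H+\max(H-R,0)^2$ with $R$ large. This does not alter the critical subsolutions and solutions, the set $\A$, or the $u_\lambda$ with $\lambda\le1$. The Lagrangian $L(x,v)=\max_p\big(p(v)-H(x,p)\big)$ is then continuous and superlinear.

\begin{df}
A Borel probability measure $\mu$ on $TM$ is \emph{closed} if $\int\|v\|_x\,d\mu<+\infty$ and $\int D_x\varphi(v)\,d\mu=0$ for all $\varphi\in C^1(M)$. We write $\PP_0$ for the set of closed measures. A \emph{Mather measure} is a minimizer of $\int L\,d\mu$ over $\PP_0$.
\end{df}

For every continuous, convex and superlinear Hamiltonian, this minimum is attained and equals minus the critical value \cite[Theorem A.7]{DFIZ}. If $f\in C^0(M)$, the Lagrangian of $H+f$ is $L-f$, hence
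\begin{equation}\label{mane}
c_{H+f}=\max_{\mu\in\PP_0}\int_{TM}\big(f(x)-L(x,v)\big)\,d\mu(x,v).
\end{equation}
In particular $\int L\,d\mu\ge0$ on $\PP_0$, with equality exactly for Mather measures.

\begin{prop}[\cite{Zav}]\label{mather}
The function $u_0$ is the largest critical subsolution $w$ such that $\int\alpha w\,d\mu\le0$ for every Mather measure $\mu$.
\end{prop}

\begin{proof}
Let $\mu$ be a Mather measure. Equation \eqref{HJl} shows that $c_{H+\lambda\alpha u_\lambda}\le0$. By \eqref{mane}, $\int\alpha u_\lambda\,d\mu\le0$, and in the limit $\int\alpha u_0\,d\mu\le0$. Likewise, Lemma \ref{strict} shows that $c_{H-\alpha}<0$, whence $\int\alpha\,d\mu>0$.

Now let $w$ be as in the statement, and let us show that $w\le u_0$. After subtracting an arbitrarily small positive constant from $w$, we may assume that $\int\alpha w\,d\mu<0$ for every Mather measure $\mu$.

We claim that $c_{H+\lambda\alpha w}\le0$ for some $\lambda>0$. If not, \eqref{mane} provides closed measures $\mu_n$ with
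$$0\le\int L\,d\mu_n<\frac1n\int\alpha w\,d\mu_n .$$
These actions are bounded and $L$ is superlinear, so $\|v\|_x$ is uniformly integrable with respect to the $\mu_n$. By Prokhorov's theorem, a subsequence converges narrowly to a probability measure $\mu$, which is closed by uniform integrability. As $L$ is continuous and bounded below, $\int L\,d\mu\le0$. Thus $\mu$ is a Mather measure with $\int\alpha w\,d\mu\ge0$, a contradiction.

By the claim, there is a Lipschitz function $z$ with $\lambda\alpha w+H(x,D_xz)\le0$ almost everywhere. Subtracting a constant from $z$, we may assume that $z\le w$. For $t\in(0,1)$, the function $z_t=(1-t)w+tz$ lies below $w$, so almost everywhere
$$t\lambda\alpha z_t+H(x,D_xz_t)\le t\big[\lambda\alpha w+H(x,D_xz)\big]+(1-t)H(x,D_xw)\le0.$$
By comparison, $z_t\le u_{t\lambda}$. Letting $t\to0$ gives $w\le u_0$.
\end{proof}

In \cite[Section 6]{Zav}, a further expression of $u_0$ is deduced from Proposition \ref{mather} and general properties of the Peierls barrier. We have nothing to add to that deduction.

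\begin{oss}
The same proofs work if ($\alpha$2) is replaced by the weaker condition of \cite{CFZZ}, namely $\int\alpha\,d\mu>0$ for every Mather measure $\mu$. Indeed, for each closed measure $\mu$, the numbers $\int L\,d\mu$ and $\int\alpha\,d\mu$ are then nonnegative and not both zero. By \eqref{mane}, $c_{H-\lambda\alpha}<0$ for all $\lambda>0$. This is the conclusion of Lemma \ref{strict}, the only place where ($\alpha$2) was used.
\end{oss}

\end{document}
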